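\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\parag}[1]{\par\vspace{2mm}\noindent{\bf #1} }
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\VV}{\mathbf V}
\newcommand{\pts}{\mathcal P}
\newcommand{\qts}{\mathcal Q}
\newcommand{\lines}{\mathcal L}
\DeclareMathOperator{\cross}{cr}

\title{Short Proofs for Bipartite Distinct Distances in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D(m,n)$ be the least number of distances between a set of $m$ points and a set of $n$ points in $\RR^2$, where $2\le m\le n$. Mathialagan proved that $D(m,n)=\Omega(\sqrt{mn}/\log n)$, and that $D(m,n)=\Omega(\sqrt{mn})$ when $m\le n^{1/3}$.

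We give short proofs of both bounds. For the first, we do not assume the incidence theorems of Guth and Katz, and we need no analysis of reguli. The main observation is that the lines of the Elekes--Sharir reduction meet a certain complex plane in a Cartesian grid. The case $m=n$ is a short proof of the Guth--Katz distinct distances theorem. For the second bound, we use only the crossing lemma for simple graphs.
\end{abstract}

\section{Introduction}

Let $D(n)$ be the least number of distances spanned by $n$ points in the plane. Erd\H{o}s \cite{Erdos} used the integer lattice to show that $D(n)=O(n/\sqrt{\log n})$. Building on a reduction of Elekes and Sharir \cite{ES}, Guth and Katz came within a factor of $\sqrt{\log n}$ of this bound.

\begin{theorem}[\cite{GK}]\label{thm:gk}
$D(n)=\Omega(n/\log n)$.
\end{theorem}

In the bipartite problem we are given sets $\pts,\qts\subset\RR^2$ of sizes $m\le n$. We write $D(\pts,\qts)$ for the number of values of $|p-q|$ with $p\in\pts$ and $q\in\qts$, and $D(m,n)$ for its minimum over all such sets. Elekes \cite{Elekes} showed that $D(m,n)=O(\sqrt{mn})$ when $m\le n^{1/3}$. Mathialagan proved two lower bounds. The first contains Theorem \ref{thm:gk}, and the second matches Elekes' construction.

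\begin{theorem}[\cite{Mat}]\label{thm:main}
If $n^{1/3}\le m\le n$, then $D(m,n)=\Omega(\sqrt{mn}/\log n)$.
\end{theorem}

\begin{theorem}[\cite{Mat}]\label{thm:small}
If $2\le m\le n^{1/3}$, then $D(m,n)=\Omega(\sqrt{mn})$.
\end{theorem}

We give simpler proofs of both theorems. The original proof of Theorem \ref{thm:main} uses the Elekes--Sharir--Guth--Katz (ESGK) reduction to pass to lines in $\RR^3$. It classifies the reguli that contain many of these lines, and then invokes the two incidence theorems whose proofs occupy most of \cite{GK}.

We keep the reduction and replace everything after it. We show directly that if $D(\pts,\qts)\le\sqrt{mn}$, then a surface of \emph{any} degree $d$ contains $O(d\sqrt{mn})$ of the lines. The key is that the line attached to $(p,q)\in\CC^2$ meets the complex plane $z=i$ at the point $(q,\bar p)$, in suitable coordinates. With all degrees under control, the incidence bound that we need has a one-page proof. We use neither the Szemer\'edi--Trotter theorem nor the structure theory of ruled surfaces. The unbalanced case needs one classical fact about lines on surfaces, which we prove in full. The case $m=n$ does not need it.

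For Theorem \ref{thm:small}, we follow \cite{Mat} in using Sz\'ekely's graph of circular arcs \cite{Sze}. A single deletion step makes this graph simple, so no estimate for rich bisectors is required. Table \ref{tab} lists the main results that each proof quotes.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|p{6.3cm}|p{4.4cm}}
\hline
Theorem & Quoted in \cite{Mat} & Quoted here\\
\hline\hline
\ref{thm:main} & B\'ezout; both Guth--Katz incidence theorems; their regulus lemma; projections of constructible sets & B\'ezout; polynomial partitioning (a corollary of the ham sandwich theorem)\\
\hline
\ref{thm:small} & Multigraph crossing lemma; Szemer\'edi--Trotter & Crossing lemma\\
\hline
\end{tabular}
\caption{The tools behind the two lower bounds.}\label{tab}
\end{table}

\parag{Related work.} Walsh \cite{Walsh} introduced incidence bounds in terms of concentration on varieties of arbitrary degree. Our Lemma \ref{lem:rich} is a special case of his Theorems 1.2 and 1.3, for which we give a short direct proof. Tidor, Yu and Zakharov \cite{TYZ} bound this kind of concentration in their work on distances in $\RR^3$, using a generalised Monge--Salmon--Cayley theorem. These two papers are the closest to ours in strategy. Guth \cite{Guth} simplified the proof of Theorem \ref{thm:gk} at the cost of a factor $n^{\varepsilon}$. Koll\'ar \cite{Kollar} and Pham, Shen, Tran and Xue \cite{PSTX} gave algebraic proofs of the Guth--Katz incidence bounds, which still rely on ruled surfaces. We have not found the grid observation (Proposition \ref{prop:grid}) in the literature. Other borrowed ideas are credited where they appear.

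\parag{Outline.} Section \ref{sec:crossing} proves Theorem \ref{thm:small}. Section \ref{sec:esgk} derives Theorem \ref{thm:main} from two lemmas, which are proved in Sections \ref{sec:surfaces} and \ref{sec:rich}.

\parag{Notation.} We identify $\RR^2$ with $\CC$. Both $A\lesssim B$ and $B\gtrsim A$ mean $A=O(B)$, and all implied constants are absolute. For a real polynomial $F$, we write $\VV(F)$ for its real zero set, and irreducibility is meant over $\RR$. Throughout, $|\pts|=m$ and $|\qts|=n$ with $2\le m\le n$. The two sets may overlap.

\section{A Crossing Number Argument}\label{sec:crossing}

\parag{The Crossing Lemma.} Write $\cross(G)$ for the least number of edge crossings in a plane drawing of a graph $G$.

\begin{theorem}[\cite{ACNS,Leighton}]\label{thm:crossing}
A simple graph $G$ with $n$ vertices and $e\ge4n$ edges has $\cross(G)\gtrsim e^3/n^2$.
\end{theorem}

\parag{Proof of Theorem \ref{thm:small}.} As in \cite{Mat}, we obtain all the distances from a single point.

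\begin{theorem}
If $2\le m\le n^{1/3}$, then some $p\in\pts$ satisfies $D(\{p\},\qts)\gtrsim\sqrt{mn}$.
\end{theorem}

\begin{proof}
Let $t=\max_{p\in\pts}D(\{p\},\qts)$. The distances to two fixed points of $\pts$ determine a point up to two choices, so $n\le2t^2$. This settles the case $m<8$. Since $n/m\ge\sqrt{mn}$, we may now assume that $m\ge8$ and $t\le n/(16m)$.

Around each $p\in\pts$, draw the circles through the points of $\qts\setminus\{p\}$. There are at most $mt$ circles, and the points of $\qts$ divide them into at least $m(n-1)$ closed arcs. \emph{Delete every arc that meets a line joining its centre to another point of $\pts$.} A circle meets these lines in at most $2(m-1)$ points, and each such point lies on at most two of its arcs. The remaining arcs are therefore the edges of a graph $G$ on $\qts$ with
\[
e\ \ge\ m(n-1)-4m^2t\ \ge\ mn/2\ \ge\ 4n .
\]

The graph $G$ is simple. Every circle loses an arc, so no circle contributes a loop or two parallel edges. If two different circles pass through $u$ and $v$, then the line through their centres is the perpendicular bisector of $uv$. Every arc from $u$ to $v$ on either circle meets this line, and so was deleted.

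Two circles share at most two points. Theorem \ref{thm:crossing} gives $(mt)^2\ge\cross(G)\gtrsim m^3n$, that is, $t\gtrsim\sqrt{mn}$.
\end{proof}

The deletion step is an elementary instance of cutting circles into pseudo-segments, an idea of Tamaki and Tokuyama \cite{TT}.

\section{The ESGK Reduction}\label{sec:esgk}

This section recalls the bipartite reduction of \cite{Mat} in complex notation, and states the two lemmas that complete our proof.

\parag{Distance Energy.} Let $E$ be the set of quadruples $(p,q,p',q')\in(\pts\times\qts)^2$ with $|p-q|=|p'-q'|$. Grouping the $mn$ pairs by distance and applying the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
D(\pts,\qts)\ge m^2n^2/|E|.
\end{equation}

\parag{Lines in $\RR^3$.} For $a,b\in\CC$, define the line
\begin{equation}\label{eq:line}
\ell_{a,b}=\{(x,y,z)\in\RR^3:\ 2(x+iy)=(1+iz)a+(1-iz)b\}.
\end{equation}
In the coordinates of \cite{GK}, this is the set of rotations taking $a$ to $b$. We need only the following properties.

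\begin{prop}\label{prop:lines}\leavevmode
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item The map $(a,b)\mapsto\ell_{a,b}$ is a homeomorphism from $\CC^2$ onto the open set of non-horizontal lines. The reflection $z\mapsto-z$ exchanges $\ell_{a,b}$ and $\ell_{b,a}$.
\item Fix $a$. Each point $(x,y,z)$ lies on $\ell_{a,b}$ for exactly one $b$, and $(1+z^2)b$ is a polynomial in $x,y,z$.
\item If $|a-a'|=|b-b'|$ and $a-a'\ne b-b'$, then $\ell_{a,b}$ and $\ell_{a',b'}$ are distinct and intersect.
\end{enumerate}
\end{prop}

\begin{proof}
For (i), rewrite \eqref{eq:line} as $x+iy=\frac12(a+b)+\frac i2(a-b)z$. For (ii), solve \eqref{eq:line} for $b$. In (iii) we have $a\ne a'$, and the lines meet at height $z$ exactly when
\[
\frac{b-b'}{a-a'}=-\frac{1+iz}{1-iz}.
\]
As $z$ ranges over $\RR$, the right side takes every value of modulus one except $1$.
\end{proof}

Put $\lines^1=\{\ell_{p,q}:p\in\pts,\ q\in\qts\}$, let $\lines^2=\{\ell_{q,p}:p\in\pts,\ q\in\qts\}$ be its mirror image, and set $\lines=\lines^1\cup\lines^2$.

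\parag{Rich Points.} A point is \emph{$r$-rich} for a set of lines if it lies on at least $r$ of them. We call a finite set of lines \emph{$K$-spread} if, for every $d$, each nonzero polynomial in $\RR[x,y,z]$ of degree $d$ vanishes identically on at most $Kd$ of them.

\begin{lemma}\label{lem:spread}
If $D(\pts,\qts)\le\sqrt{mn}$, then $\lines$ is $O(\sqrt{mn})$-spread.
\end{lemma}

\begin{lemma}\label{lem:rich}
For $2\le r\le K$, a $K$-spread set of at most $K^2$ lines has $O(K^3/r^2)$ points that are $r$-rich.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $D(\pts,\qts)\le\sqrt{mn}$. By Lemma \ref{lem:spread}, the set $\lines$ is $K$-spread for some $K$ with $2\sqrt{mn}\le K\lesssim\sqrt{mn}$. In particular, $|\lines|\le K^2$ and $2m\le K$.

At most $m^2n$ quadruples of $E$ satisfy $p-q=q'-p'$. By Proposition \ref{prop:lines}(iii), every other quadruple gives an ordered pair $(\ell_{p,q'},\ell_{q,p'})$ of distinct intersecting lines of $\lines$, and this pair determines the quadruple. A point on exactly $k$ lines accounts for $k(k-1)=\sum_{r=2}^k2(r-1)$ ordered pairs, and $k\le2m$ by Proposition \ref{prop:lines}(i) and (ii). Writing $M_r$ for the number of $r$-rich points of $\lines$, Lemma \ref{lem:rich} gives
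\[
|E|\ \le\ m^2n+\sum_{r=2}^{2m}2(r-1)M_r\ \lesssim\ m^2n+K^3\sum_{r=2}^{2m}\frac1r\ \lesssim\ (mn)^{3/2}\log m .
\]
By \eqref{eq:cs}, we have $D(\pts,\qts)\gtrsim\sqrt{mn}/\log m\ge\sqrt{mn}/\log n$.
\end{proof}

\section{Lines and Surfaces}\label{sec:surfaces}

In this section we prove Lemma \ref{lem:spread}.

\subsection{The Grid}

For $F\in\RR[x,y,z]$, define the complex polynomial
\[
\widetilde F(X,Y)=F\Big(\frac{X+Y}2,\ \frac{X-Y}{2i},\ i\Big).
\]

\begin{prop}\label{prop:grid}
If $F$ is irreducible and vanishes on $\ell_{a,b}$, then $\widetilde F$ is a nonzero polynomial and $\widetilde F(b,\bar a)=0$.
\end{prop}

\begin{proof}
If $\widetilde F$ were zero, then $z^2+1$ would divide the real polynomial $F$. By irreducibility, $\VV(F)$ would be empty, which it is not.

Along $\ell_{a,b}$, the coordinates $x$ and $y$ are affine functions of $z$ satisfying
\[
2(x+iy)=(1+iz)a+(1-iz)b,\qquad 2(x-iy)=(1-iz)\bar a+(1+iz)\bar b,
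\]
and $F(x,y,z)=0$. These are polynomial identities in $z$, so they remain true at $z=i$. There, $x+iy=b$ and $x-iy=\bar a$.
\end{proof}

\begin{remark}
A nonzero polynomial of degree $d$ vanishes at no more than $dn$ points of an $n\times n$ grid. Applying this to $\widetilde F$ for each irreducible factor $F$ of a given polynomial already proves Lemma \ref{lem:spread} when $m=n$. A reader who wants only Theorem \ref{thm:gk} can go straight to Section \ref{sec:rich}.
\end{remark}

When $m$ is much smaller than $n$, the grid has long rows $Y=\bar p$, and $\widetilde F$ may vanish on a whole row. We deal with this by moving a line slightly within the surface, so that it leaves its row.

\subsection{Algebraic Geometry Preliminaries}

We use B\'ezout's theorem in two standard forms. For the second, see \cite[Lemma 3.1]{GK}.

\begin{theorem}[B\'ezout]\label{thm:bezout}
Let $F$ and $G$ be real polynomials with no common factor. In two variables, they have at most $\deg F\cdot\deg G$ common zeros. In three variables, $\VV(F)\cap\VV(G)$ contains at most $\deg F\cdot\deg G$ lines.
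\end{theorem}

The next bound is the argument of \cite{Mat} for points on a curve, with the dependence on the degree made explicit.

\begin{lemma}\label{lem:curve}
A nonzero $g\in\RR[x,y]$ of degree $d$ vanishes at no more than $2d\cdot D(\pts,\qts)$ points of $\qts$.
\end{lemma}

\begin{proof}
We may assume that $g$ is irreducible. Since $m\ge2$, there is a $p\in\pts$ such that $g$ is not proportional to any of the irreducible polynomials $|x+iy-p|^2-\rho^2$ with $\rho\ge0$. The zero sets of $D(\pts,\qts)$ of these polynomials cover $\qts$, and each meets $\VV(g)$ in at most $2d$ points.
\end{proof}

\subsection{Isolated Lines}

A line in $\VV(F)$ is \emph{isolated} if it is not a limit of other lines in $\VV(F)$. The following is a local form of the classical Monge--Salmon--Cayley theorem (see \cite{Kollar}). We prove it by the classical method of following an asymptotic direction.

\begin{prop}\label{prop:isolated}
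If $F\in\RR[x,y,z]$ is irreducible of degree $d$, then $\VV(F)$ has $O(d^2)$ isolated lines.
\end{prop}

\begin{proof}
The statement is invariant under linear changes of coordinates, so we may assume that $F_z$ is not the zero polynomial. Then $F\nmid F_z$. Near a point of $\VV(F)$ with $F_z\neq0$, the surface is a smooth graph $z=f(x,y)$. On functions other than $F$, the subscripts $x$ and $y$ will denote derivatives along this graph. They are given by the operators $\partial_x-(F_x/F_z)\partial_z$ and $\partial_y-(F_y/F_z)\partial_z$.

Call a quotient of polynomials $G/H$ \emph{small} if $G$ and $H$ have degree $O(d)$ and $F\nmid H$. Write $G/H\equiv0$ if $F\mid G$. A bounded number of derivatives and arithmetic operations preserves smallness, provided that we divide only by functions $\not\equiv0$. In particular, $f_{xx},f_{xy},f_{yy}$ are small, with powers of $F_z$ as denominators. If all three are $\equiv0$, then each local graph is part of a plane contained in $\VV(F)$. Every isolated line then lies in $\VV(F_z)$, and Theorem \ref{thm:bezout} finishes the proof. Otherwise, after a linear change of $x$ and $y$, we may assume that $f_{yy}\not\equiv0$.

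The slope $u=dy/dx$ of a line in the graph satisfies
\begin{equation}\label{eq:asym}
f_{xx}+2uf_{xy}+u^2f_{yy}=0 .
\end{equation}
The roots are $u=\sigma\pm\sqrt\delta$, where $\sigma=-f_{xy}/f_{yy}$ and $\delta=\sigma^2-f_{xx}/f_{yy}$. Let $w=u_x+uu_y$ be the derivative of a root in its own direction $(1,u)$. Then $w=\alpha\pm\beta\sqrt\delta$, where
\[
\alpha=\sigma_x+\sigma\sigma_y+\frac{\delta_y}2,\qquad
\beta=\sigma_y+\frac{\delta_x+\sigma\delta_y}{2\delta},
\]
except that we take $\beta=0$ if $\delta\equiv0$. Setting $\gamma=\alpha^2-\beta^2\delta$, we have
\begin{equation}\label{eq:w}
w(2\alpha-w)=\gamma .
\end{equation}
The functions $\sigma,\delta,\alpha,\beta,\gamma$ are small. Apply Theorem \ref{thm:bezout} to $F$ and the product of the relevant numerators and denominators. It shows that all but $O(d^2)$ lines $\ell\subset\VV(F)$ contain a point $\xi$ at which
\begin{itemize}[itemsep=0pt]
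\item $F_z$, $f_{yy}$ and all the denominators above are nonzero, and
\item each of $\delta,\alpha,\gamma$ is nonzero, unless it is $\equiv0$.
\end{itemize}
We show that such a line $\ell$ is not isolated.

Since $F_z$ and $f_{yy}$ are nonzero at $\xi$, the coordinate $x$ is not constant on $\ell$. The slope of $\ell$ is thus a real root of \eqref{eq:asym}. Hence either $\delta\equiv0$ or $\delta>0$ near $\xi$, and both roots are smooth on the graph near $\xi$. Let $u$ be the root that equals the slope of $\ell$ at $\xi$. By continuity it equals this slope along $\ell$ near $\xi$, so $w(\xi)=0$. Now \eqref{eq:w} gives $\gamma(\xi)=0$, and therefore $\gamma\equiv0$. If $\alpha\equiv0$, then \eqref{eq:w} reads $w^2=0$. If not, then $2\alpha-w\ne0$ near $\xi$. In both cases $w=0$ on the graph near $\xi$.

It follows that $u$ is constant on the integral curves of the field $(1,u)$, so these curves are segments. By \eqref{eq:asym}, $f$ is affine on each of them. Thus every point of the graph near $\xi$ lies on a line of $\VV(F)$ with direction $(1,u,f_x+uf_y)$. Letting the point tend to $\xi$ from outside $\ell$ exhibits $\ell$ as a limit of other lines.
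\end{proof}

\subsection{Lines in a Surface}

\begin{proof}[Proof of Lemma \ref{lem:spread}]
The required bound is linear in the degree, and $\lines^2$ is the mirror image of $\lines^1$. So it suffices to show that an irreducible $F$ of degree $d$ vanishes on $O(d\sqrt{mn})$ lines of $\lines^1$.

For $a\in\CC$, let $B_a=\{b\in\CC:\ell_{a,b}\subset\VV(F)\}$. Choose a horizontal plane that is not contained in $\VV(F)$. By \eqref{eq:line}, the map sending $b$ to the point of $\ell_{a,b}$ in this plane is a similarity. Hence $B_a$ lies on a plane curve of degree at most $d$. Every line $\ell_{p,q}\in\lines^1$ in $\VV(F)$ is of one of the following three kinds.

\parag{Isolated lines.} By Proposition \ref{prop:isolated}, their number is $\lesssim\min(d^2,mn)\le d\sqrt{mn}$.

\parag{Non-isolated lines with $B_p$ finite.} Such a line is a limit of other lines $\ell_{a_j,b_j}\subset\VV(F)$, so $(a_j,b_j)\to(p,q)$. Since $B_p$ is finite, $a_j\ne p$ for large $j$. Write $\widetilde F=(Y-\bar p)^\mu G_p$, where $Y-\bar p$ does not divide $G_p$. Proposition \ref{prop:grid} gives $G_p(b_j,\bar a_j)=0$ for large $j$, and hence $G_p(q,\bar p)=0$. The nonzero polynomial $G_p(X,\bar p)$ has at most $d$ roots. Summing over $p$, there are at most $dm\le d\sqrt{mn}$ lines of this kind.

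\parag{Lines with $B_p$ infinite.} We claim that $B_a$ is infinite for at most one $a\in\CC$. Lemma \ref{lem:curve} then shows that there are at most $2d\cdot D(\pts,\qts)\le2d\sqrt{mn}$ lines of this kind.

To prove the claim we adapt \cite[Lemma 2.9]{GK}. Suppose that $B_a$ is infinite. For $h\in\RR$ and $\xi=(x,y,z)$, take the unique line $\ell_{a,b}$ through $\xi$, and let $\Phi_h(\xi)$ be the value of $F$ at its point of height $h$. By Proposition \ref{prop:lines}(ii), $(1+z^2)^d\Phi_h$ is a real polynomial in $\xi$. It vanishes on infinitely many lines of $\VV(F)$, so it is divisible by $F$ by Theorem \ref{thm:bezout}. As this holds for all $h$, every line $\ell_{a,b}$ that meets $\VV(F)$ is contained in $\VV(F)$.

Now let $a'\ne a$ and $b'\in B_{a'}$. By Proposition \ref{prop:lines}(iii), $B_a$ contains the circle with centre $b'$ and radius $|a-a'|$, except possibly for one point. The curve containing $B_a$ can contain only finitely many circles, so $B_{a'}$ is finite.
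\end{proof}

\section{Rich Points}\label{sec:rich}

It remains to prove Lemma \ref{lem:rich}. For a finite set $S$ of points and a finite set $\mathcal T$ of lines, let $I(S,\mathcal T)$ be the number of pairs $(\xi,\ell)\in S\times\mathcal T$ with $\xi\in\ell$.

\parag{Degree Reduction.} We begin with a version of the degree reduction argument of Guth and Katz \cite{GK}, in which a random order takes the place of a random sample.

\begin{prop}\label{prop:prune}
If $\mathcal T$ is $K$-spread, then $I(S,\mathcal T)\le|S|+3K|\mathcal T|$ for every finite $S\subset\RR^3$.
\end{prop}

\begin{proof}
Suppose that $\mathcal T$ is nonempty and that each of its lines meets the others in at least $s$ distinct points. We show that $s<3K$. Let $d$ be the least degree of a nonzero polynomial vanishing on all the lines of $\mathcal T$. Then $|\mathcal T|\le Kd$.

For each $\ell\in\mathcal T$, fix $s$ other lines that meet it at distinct points. Order $\mathcal T$ uniformly at random. The number $j_\ell$ of these $s$ lines that precede $\ell$ is uniform on $\{0,\dots,s\}$. Mark $\max(d-j_\ell,0)$ points of $\ell$, avoiding the $s$ intersection points.

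Consider a polynomial of degree less than $d$ that vanishes at all the marked points. Going through the lines in order, we find that it has at least $d$ zeros on each line, and so vanishes on that line. By the choice of $d$, it is the zero polynomial. The number of marked points is therefore always at least $\binom{d+2}3$, the dimension of the space of polynomials of degree less than $d$. Taking expectations,
\[
\frac{d(d+1)(d+2)}6\ \le\ |\mathcal T|\cdot\frac{d+(d-1)+\dots+1}{s+1}\ \le\ Kd\cdot\frac{d(d+1)}{2(s+1)} .
\]
Hence $s<3K$.

Subsets of $\mathcal T$ are also $K$-spread. We can thus remove the lines one at a time so that each meets the remaining lines in fewer than $3K$ points. In an incidence $(\xi,\ell)$, either $\xi$ is one of these points of $\ell$, or $\ell$ is the last line through $\xi$ to be removed. There are at most $3K|\mathcal T|$ incidences of the first kind and at most $|S|$ of the second.
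\end{proof}

\parag{Polynomial Partitioning.} Our last tool is the following standard result.

\begin{theorem}[{\cite[Theorem 4.1]{GK}}]\label{thm:partition}
There is a constant $C$ with the following property. For every finite $S\subset\RR^3$ and integer $d\ge1$, there is a nonzero polynomial $F$ of degree at most $d$ such that each connected component of $\RR^3\setminus\VV(F)$ contains at most $C|S|/d^3$ points of $S$.
\end{theorem}

Its proof is short. By the ham sandwich theorem, any $2^j$ finite sets are simultaneously bisected by a nonzero polynomial $F_j$ of degree $O(2^{j/3})$. One applies this to the $2^j$ subsets of $S$ on which $F_0,\dots,F_{j-1}$ have prescribed nonzero signs, and multiplies as many of $F_0,F_1,\dots$ as the degree bound allows.

\begin{proof}[Proof of Lemma \ref{lem:rich}]
Let $\mathcal T$ be the set of lines, let $S$ be its set of $r$-rich points, and assume that $M=|S|>0$. Apply Theorem \ref{thm:partition} with $d=\lceil(4CM/r)^{1/3}\rceil$, so that each component contains at most $r/4$ points of $S$. A line not contained in $\VV(F)$ is cut by it into at most $2d+1$ \emph{pieces}: at most $d$ points of $\VV(F)$ and at most $d+1$ open intervals. We count three types of incidences $(\xi,\ell)$.
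\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item The line $\ell$ lies in $\VV(F)$. There are at most $Kd$ such lines. By Proposition \ref{prop:prune}, they contribute at most $M+3K^2d$ incidences.
\item The point $\xi$ is the only point of $S$ in its piece of $\ell$. There are at most $(2d+1)|\mathcal T|\le3K^2d$ such incidences.
\item The piece contains another point of $S$. This point lies in the same component as $\xi$, and together with $\xi$ it determines $\ell$. There are at most $rM/4$ such incidences.
\end{enumerate}
Hence $rM\le I(S,\mathcal T)\le M+6K^2d+rM/4$. Since $r\ge2$, this gives
\[
rM\ \le\ 24K^2d\ \lesssim\ K^2(M/r)^{1/3}+K^2 .
\]
Therefore $M\lesssim K^3/r^2+K^2/r$, which is $O(K^3/r^2)$ because $r\le K$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\end{document}
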